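\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\fg{\mathfrak g}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\fe{\mathfrak e}
\def\ff{\mathfrak f}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\s{\sigma}
\def\om{\omega}
\def\la{\lambda}
\def\th{\theta}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{The universal dimension formula from two traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Landsberg--Manivel formula for the dimensions of
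the Cartan powers of the adjoint representation. The ratio of two consecutive
dimensions is found by taking the traces of two identities in a quotient of the
enveloping algebra. The proof uses neither the Weyl dimension formula nor any
enumeration of roots. We also obtain the virtual modules attached to the other
two Vogel parameters.
\end{abstract}

\maketitle

\section{Statement of the main result}

Vogel \cite{Vo} attached three numbers $\a,\b,\g$ to each complex simple Lie
algebra $\fg$, by means of the Casimir eigenvalues of $S^2\fg$. Let $\th$ be the
highest root, and scale the invariant form so that $(\th,\th)=2$. Then $\a=-2$,
and $\b$, $\g$ and $t=\a+\b+\g$ are as follows:
$$\begin{array}{c|cccccccc}
\fg&\fsp_{2n}&\fsl_n&\fso_n&\fg_2&\ff_4&\fe_6&\fe_7&\fe_8\\
 &\scriptstyle n\ge1&\scriptstyle n\ge3&\scriptstyle n\ge5&&&&&\\ \hline
\b&1&2&4&10/3&5&6&8&12\\
\g&n+2&n&n-4&8/3&6&8&12&20\\
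t&n+1&n&n-2&4&9&12&18&30
\end{array}$$
(The series $EXC$ and $F3_r$ of \cite{LM} repeat entries of this table, up to
the order of $\b$ and $\g$.) Write $\fg^{(k)}$ for the $k$-th Cartan power of
$\fg$, the irreducible module of highest weight $k\th$.

We take as known the facts in degrees one and two on which the parameters rest
\cite{Vo}; see \cite{IK} for a published account. The Casimir eigenvalue of
$\fg$ is $2t$, and
\begin{gather}
\dim\fg=\frac{(\a-2t)(\b-2t)(\g-2t)}{\a\b\g},\label{dimg}\\
S^2\fg=\CC\oplus Y_2(\a)\oplus Y_2(\b)\oplus Y_2(\g).\label{square}
\end{gather}
The summand $Y_2(\d)$, which may be zero, has Casimir eigenvalue $4t-2\d$, and
$Y_2(\a)=\fg^{(2)}$. For the five exceptional algebras $Y_2(\g)=0$. For $\fso_n$
and $\fsp_{2n}$, the space of quadrics $Y_2(\g)$ is spanned by the entries of
the traceless part of the square of a matrix.

Landsberg and Manivel \cite{LM} extended this picture to all degrees. With
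$\binom{x+k}{k}=(x+1)\cdots(x+k)/k!$, put
$$y_k(\a)=\frac{t-(k-\frac12)\a}{t+\frac\a2}\,
\frac{\binom{-\frac{2t}\a-2+k}{k}\binom{\frac{\b-2t}\a-1+k}{k}
\binom{\frac{\g-2t}\a-1+k}{k}}
{\binom{-\frac\b\a-1+k}{k}\binom{-\frac\g\a-1+k}{k}},$$
and define $y_k(\b)$, $y_k(\g)$ by permuting the parameters. Thus, if
$\d,\d',\d''$ are $\a,\b,\g$ in any order,
\begin{equation}\label{product}
y_k(\d)=\frac{2t-(2k-1)\d}{2t+\d}\prod_{j=0}^{k-1}
\frac{((j-1)\d-2t)(j\d+\d'-2t)(j\d+\d''-2t)}{(j+1)\d\,(j\d-\d')(j\d-\d'')}.
\end{equation}
For a classical algebra, $y_k(\b)$ and $y_k(\g)$ may take the form $0/0$. They
are then to be simplified as rational functions of $n$ before being evaluated.
We give a new proof of the main result of \cite{LM}, which consists of two
statements.

\begin{theorem}\label{three}
For each $\d\in\{\a,\b,\g\}$ and each $k\ge0$ there is a virtual module
$Y_k(\d)$ of dimension $y_k(\d)$ and Casimir eigenvalue $2kt-(k^2-k)\d$. It is
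either a submodule of $S^k\fg$, possibly zero, or the negative of a module
$Y_j(\d)$ with $j<k$.
\end{theorem}

\begin{theorem}\label{cartan}
One has $Y_k(\a)=\fg^{(k)}$, so that
$$\dim\fg^{(k)}=\frac{\b+\g-3+2k}{\b+\g-3}\,
\frac{\binom{\b+\g/2-3+k}{k}\binom{\g+\b/2-3+k}{k}\binom{\b+\g-4+k}{k}}
{\binom{\b/2-1+k}{k}\binom{\g/2-1+k}{k}}.$$
\end{theorem}

The proof in \cite{LM} starts from the Weyl dimension formula. Its key step is
that the numbers $(\rho,\mu)$, for the roots $\mu$ with $(\mu,\th)=1$, fall into
three strings, one of which may have to be counted negatively. This is checked
separately for each root system. The same strings underlie the later formulas
for quantum dimensions \cite{Mk,AM}. Here they are replaced by two linear
equations in two unknowns, which are the same for every $\fg$. The four factors
involving $\d'$ and $\d''$ in \eqref{product} come from two values of a single
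quadratic polynomial.

\medskip\noindent{\bf Overview.}
In \S\ref{traces} we derive \eqref{product} from the existence of one nontrivial
module satisfying certain quadratic relations. In \S\ref{main} we find such a
module for $\d=\a$, making one choice for the classical algebras and one for the
exceptional algebras. This proves Theorem~\ref{cartan}. In \S\ref{others} we
treat $\b$ and $\g$ and so finish the proof of Theorem~\ref{three}. That last
section still proceeds by cases, as does \cite[\S6]{LM}.

\medskip\noindent{\bf Further questions and comments.}
For $\d=\a$ and $\fg$ not of type $A$, the ideal used in \S\ref{traces} is the
Joseph ideal \cite{Jo}, with the quadratic generators found by Garfinkle
\cite{Ga}. The modules of \S\ref{main} are familiar minimal representations. We
prove the little that we need about both.

The closest earlier work is that of Astashkevich and Brylinski \cite{AB}. In the
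same quotient algebra they use the parity, split multiplication by $\fg$ into
three homogeneous terms, and compute the lowering term for classical $\fg$ by a
recursion drawn from the commutation relations. Our second trace identity has the
form of a Thomas--Reiche--Kuhn sum rule; compare \cite{HS}. Traces of Casimir
operators are also an established route to universal dimensions in low tensor
powers \cite{IK,AIKM}. What seems to be new is that two traces in the quotient
algebra determine the dimensions in all degrees.

We do not treat the further formulas of \cite[\S5.1, \S6.4]{LM}, or quantum
dimensions. Can they be reached in the same way?

\section{The role of the enveloping algebra}\label{traces}

Let $(x_a)$ be an orthonormal basis of $\fg$. We regard $S^k\fg$ as the space of
symmetric tensors and map it to $U(\fg)$ by multiplication. The trivial summand
of \eqref{square} is spanned by the Casimir element $C=\sum x_a^2$. On $S^2\fg$
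the Casimir operator equals $4t+2\Omega$, where
$$\Omega=\sum_a\ad x_a\otimes\ad x_a.$$
So the symmetric operator $\Omega$ acts on $Y_2(\d)$ by $-\d$.

Fix an ordering $\d,\d',\d''$ of the parameters. Let $I_\d\subset S^2\fg$ be the
orthogonal complement of $\CC C\oplus\ker(\Omega+\d)$. We say that a
$\fg$-module $M$, of finite or infinite dimension, has {\it type $\d$} if
$\fg M\ne0$, $I_\d M=0$, and $C$ acts on $M$ by a scalar.

\begin{proposition}\label{key}
Suppose that $t+\d\neq0$ and that $\fg$ has a module of type $\d$. Then there
are submodules $Y_k\subset S^k\fg$ with Casimir eigenvalues
$c_k=2kt-(k^2-k)\d$, such that $\dim Y_k=y_k(\d)$ whenever
\begin{equation}\label{nonzero}
(2t-(2j-1)\d)(j\d-\d')(j\d-\d'')\ne0\qquad\text{for }0\le j<k.
\end{equation}
\end{proposition}

The proof occupies the rest of this section.

\subsection{A quotient algebra}
Let $M$ have type $\d$, and let $c$ be the scalar by which $C$ acts on it. Let
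$B$ be the quotient of $U(\fg)$ by the two-sided ideal generated by $I_\d$ and
$C-c$, with the quotient filtration and the adjoint action of $\fg$. Choose a
submodule $Y_k\subset S^k\fg$ mapping isomorphically onto $\gr_kB$, and identify
it with its image in $B$. Then
$$B=Y_0\oplus Y_1\oplus Y_2\oplus\cdots.$$
Since $B$ acts on $M$ and $\fg$ is simple, $Y_0=\CC$ and $Y_1=\fg$. Put
$d_k=\dim Y_k$.

As $(\Omega+\d)S^2\fg\subset I_\d\oplus\CC C$, the relation
$\Omega(zz')=-\d zz'$ holds in the commutative algebra $\gr B$ for all
$z,z'\in\fg$. In $\gr B$ the Casimir operator therefore sends $z_1\cdots z_k$ to
$$2kt\,z_1\cdots z_k+2\sum_{i<j}\Omega(z_iz_j)\prod_{l\ne i,j}z_l
=c_k\,z_1\cdots z_k.$$
Hence $Y_k$ has Casimir eigenvalue $c_k$.

\subsection{Two identities}
Let $\ell_a$ and $r_a$ be left and right multiplication by $x_a$ on $B$, and put
$$Q_a=\ell_a+r_a,\qquad T=\sum_a\ell_ar_a.$$

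\begin{lemma}\label{identities}
The operator $T$ acts on $Y_k$ by $c-c_k/2$, and
$$\sum_aQ_a^2=2c+2T,\qquad\sum_aQ_a[T,Q_a]=-4tT.$$
\end{lemma}

\begin{proof}
From $\sum\ell_a^2=\sum r_a^2=c$ we get $\sum(\ell_a\pm r_a)^2=2c\pm2T$. The
plus sign gives the first identity. The minus sign shows that $2c-2T$ is the
Casimir operator of the adjoint action. This gives the eigenvalues of $T$, and
shows that $T$ commutes with $\ell_a-r_a$. Thus
$[T,Q_a]=2[T,\ell_a]=2[T,r_a]$.

Since $T=c-t$ on $\fg$, for $w\in B$ we have
$$\sum_a\ell_aT\ell_a(w)=\sum_{a,b}x_ax_bx_a\,w\,x_b=\sum_bT(x_b)\,w\,x_b
=(c-t)T(w).$$
So $\sum\ell_a[T,\ell_a]=(c-t)T-cT=-tT$. In the same way
$\sum r_a[T,r_a]=-tT$, and the second identity follows.
\end{proof}

\subsection{Two traces}
Write $Q_a^{jk}:Y_k\to Y_j$ for the blocks of $Q_a$. They vanish for $j>k+1$
because of the filtration. They also vanish for $j=k$. Indeed, the
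anti-automorphism of $U(\fg)$ equal to $-1$ on $\fg$ fixes the generators of our
ideal, so it acts on $B$; it equals $(-1)^k$ on $Y_k$ and anticommutes with
$Q_a$. Consequently $Q_a^{kj}Q_a^{jk}=0$ unless $j=k\pm1$. Put $\s_0=0$ and
$$\s_{k+1}=\sum_a\tr\bigl(Q_a^{k,k+1}Q_a^{k+1,k}\bigr)
=\sum_a\tr\bigl(Q_a^{k+1,k}Q_a^{k,k+1}\bigr).$$
The blocks of $[T,Q_a]$ are $\frac12(c_k-c_j)Q_a^{jk}$, and
$c_{k+1}-c_k=2(t-k\d)$. In each identity of Lemma~\ref{identities}, take the
trace of the block $Y_k\to Y_k$:
\begin{equation}\label{system}
\begin{aligned}
\s_{k+1}+\s_k&=(4c-c_k)\,d_k,\\
(t-k\d)\,\s_{k+1}-(t-(k-1)\d)\,\s_k&=2t(2c-c_k)\,d_k.
\end{aligned}
\end{equation}
To solve this system, set
$$m_k=2t-(2k-1)\d,\qquad n_k=2t-(k-1)\d,\qquad p(z)=4\d c-z(3t+\d-z),$$
so that $c_k=kn_k$. Eliminating first $\s_{k+1}$ and then $\s_k$, we find
\begin{align}
m_k\s_k&=\bigl((t+k\d)c_k-4k\d c\bigr)d_k=-k\,p(n_k)\,d_k,\label{down}\\
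\d\,m_k\s_{k+1}&=\d\bigl(4cn_k-(t+n_k)c_k\bigr)d_k=n_k\,p(k\d)\,d_k.\label{up}
\end{align}

Next we determine $c$. By \eqref{system}, $\s_1=4c$, so \eqref{down} for $k=1$
reads
\begin{equation}\label{forc}
4c(2t-\d)=-p(2t)\dim\fg.
\end{equation}
This is a linear equation for $c$ with nonzero constant term $2t(t+\d)\dim\fg$,
so it has at most one solution. For $c=(2t-\d')(2t-\d'')/(4\d)$, the relation
$t=\d+\d'+\d''$ gives
$$p(z)=(z+\d'-2t)(z+\d''-2t),$$
and \eqref{forc} becomes \eqref{dimg}. These are therefore the values of $c$ and
$p$.

Finally, compute $\d\,m_km_{k+1}\s_{k+1}$ from \eqref{down} at $k+1$ and from
\eqref{up} at $k$. Comparing the results gives
\begin{multline*}
m_k\,(k+1)\d\,(k\d-\d')(k\d-\d'')\,d_{k+1}\\
=m_{k+1}\,((k-1)\d-2t)(k\d+\d'-2t)(k\d+\d''-2t)\,d_k.
\end{multline*}
Since $d_0=1$, this recursion yields \eqref{product} under the hypothesis
\eqref{nonzero}. Proposition~\ref{key} is proved.\qed

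\begin{example}
For $\fe_8$ and $\d=\a$ we have $c=-240$. The first line of \eqref{system} gives
$\s_1=-960$ and $\s_2=-252000$. Then \eqref{down} reads
$66\,\s_2=-2\cdot14\cdot22\,d_2$, whence $d_2=27000$.
\end{example}

\section{Proof of the main result}\label{main}

\subsection{How to recognize a module of type $\d$}
Identify a Cartan subalgebra $\ft$ with its dual. Choose root vectors with
$(e_\mu,e_{-\mu})=1$, so that $[e_\mu,e_{-\mu}]=\mu$. For $\la\in\ft$, let
$L(\la)$ be the simple module of highest weight $\la$, and put
$$\phi_\la=\la^2+\sum_{\mu>0}(\la,\mu)\,e_\mu\circ e_{-\mu}\in S^2\fg,$$
where $x\circ y=\frac12(x\otimes y+y\otimes x)$ and $x^2=x\otimes x$. The next
lemma is a form of the usual test by the Harish-Chandra projection.

\begin{lemma}\label{test}
If $\la\neq0$ and $\phi_\la\in\CC C\oplus Y_2(\d)$, then $L(\la)$ has type $\d$.
\end{lemma}

\begin{proof}
We only have to show that $I_\d L(\la)=0$. Let $v$ be a highest weight vector.
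For $q\in S^2\fg$, the component of weight $\la$ of $qv$ is $(q,\phi_\la)v$, as
one sees by taking for $q$ a product of two weight vectors of $\fg$. This
component is zero for $q\in I_\d$, so $v\notin I_\d v$. Now $I_\d v$ is finite
dimensional and stable under the Borel subalgebra, whose only stable line in
$L(\la)$ is $\CC v$. Hence $I_\d v=0$. The vectors killed by $I_\d$ form a
submodule, which must be all of $L(\la)$.
\end{proof}

\subsection{A module of type $\a$}

\begin{proposition}\label{exists}
Every simple Lie algebra has a module of type $\a$.
\end{proposition}

\begin{proof}
We use two formulas. For $\om\in\ft$, the definition of $\Omega$ gives
\begin{equation}\label{omega}
\Omega(\om^2)=\sum_\mu[e_\mu,\om]\otimes[e_{-\mu},\om]
=-2\sum_{\mu>0}(\om,\mu)^2\,e_\mu\circ e_{-\mu}.
\end{equation}
Applying $e_{-\th}$ twice to $e_\th^2$ gives
\begin{equation}\label{theta}
\th^2-2\,e_\th\circ e_{-\th}\in Y_2(\a).
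\end{equation}

Suppose that $\fg$ is exceptional. Modulo $\CC C\oplus Y_2(\a)$, the operator
$\Omega$ is the scalar $-\b$. Also $(\th,\mu)\in\{0,1\}$ for every positive root
$\mu\ne\th$. So \eqref{omega} and \eqref{theta} give, modulo
$\CC C\oplus Y_2(\a)$,
$$\phi_{s\th}=s^2\th^2-\tfrac s2\,\Omega(\th^2)-2s\,e_\th\circ e_{-\th}
\equiv s\bigl(s+\tfrac\b2-1\bigr)\th^2.$$
Since $\b>2$, Lemma~\ref{test} applies to $\la=(1-\b/2)\th$.

Suppose that $\fg$ is classical, and regard $\fso_5,\fso_6$ as $\fsp_4,\fsl_4$.
Let $\om$ be the first fundamental coweight for $\fsl_n$ and $\fso_n$, and the
last one for $\fsp_{2n}$. Then $(\om,\mu)\in\{0,1\}$ for every positive root, so
by \eqref{omega}
\begin{equation}\label{minuscule}
\phi_{s\om}=\tfrac s2\,(2s-\Omega)\,\om^2.
\end{equation}
In the grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ defined by $\om$, the
$\fg_0$-modules $\fg_{\pm1}$ are irreducible, and $\fg_0=\CC\om\oplus\fs$ with
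$\fs$ simple or zero. So $S^2\fg$ has at most three independent
$\fg_0$-invariants: $\om^2$, one in $S^2\fs$, and one in
$\fg_1\otimes\fg_{-1}$. The four components of $\om^2$ in \eqref{square} are
invariant, so one of them vanishes. It is neither of the first two, since
$\om^2$ is orthogonal neither to $C$ nor to the vector \eqref{theta}. Thus
$\om^2\in\CC C\oplus Y_2(\a)\oplus Y_2(\d)$ for some $\d\in\{\b,\g\}$. For
$s=-\d/2\ne0$, formula \eqref{minuscule} gives
$\phi_{s\om}\in\CC C\oplus Y_2(\a)$, and Lemma~\ref{test} applies again.
\end{proof}

\subsection{Proof of Theorem \ref{cartan}}
For $\fsl_2$ we have $\b+\g=4$, and the formula reduces to $2k+1$, as it should.
Otherwise $t+\a>0$, so Propositions~\ref{key} and~\ref{exists} apply with
$\d=\a$. Since $\a=-2$ and $0<\b,\g<2t$, no factor in \eqref{product} or
\eqref{nonzero} vanishes. We obtain a nonzero submodule $Y_k\subset S^k\fg$ of
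dimension $y_k(\a)$, with Casimir eigenvalue
$$2kt+2(k^2-k)=(k\th,k\th+2\rho),$$
where $2\rho$ is the sum of the positive roots. The module $\fg^{(k)}$ occurs
once in $S^k\fg$. Any other constituent has a highest weight $\la<k\th$, so its
Casimir eigenvalue is smaller by $(k\th-\la,k\th+\la+2\rho)>0$. Hence
$Y_k=\fg^{(k)}$. Substituting $\a=-2$ and $t=\b+\g-2$ in $y_k(\a)$ gives the
stated formula. This also proves Theorem~\ref{three} for $\d=\a$.\qed

\section{The modules $Y_k(\b)$ and $Y_k(\g)$}\label{others}

Let $\d$ be $\b$ or $\g$, and take $\d'=\a$. Put $N=2t/\d+1$, $u=(\d'-2t)/\d$
and $v=(\d''-2t)/\d$. With $(x)_k=x(x+1)\cdots(x+k-1)$, formula \eqref{product}
takes the hypergeometric form (compare \cite{MV})
\begin{equation}\label{hyper}
y_k(\d)=\frac{N-2k}{N}\cdot\frac{(-N)_k}{k!}\cdot
\frac{(u)_k}{(1-N-u)_k}\cdot\frac{(v)_k}{(1-N-v)_k}.
\end{equation}
The required Casimir eigenvalue is $\d k(N-k)$, which is unchanged by
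$k\mapsto N-k$. We set $Y_k(\d)=0$ whenever $y_k(\d)=0$.

\medskip\noindent{\bf a.} {\it $Y_k(\b)$ for $\fg_2,\ff_4,\fe_6,\fe_7$.}
Here $I_\b=\fg^{(2)}$, which is generated by $e_\th^2$. The irreducible module
of dimension $7,26,27,56$ respectively has a highest weight $\la$ with
$(\la,\th)=1$. So it is killed by $e_\th^2$ and has type $\b$. In these four
cases $2t/\b$ is not an odd integer and $\g/\b$ is not an integer. Hence
\eqref{nonzero} always holds, and Proposition~\ref{key} gives $Y_k(\b)$ for all
$k$.

\medskip\noindent{\bf b.} {\it $Y_k(\b)$ for $\fsp_{2n}$.}
The matrix $\om$ of \S\ref{main} has eigenvalues $\pm\frac12$, so its square is
scalar and the quadrics in $Y_2(\g)$ vanish at $\om$. That is, the tensor
$\om^2$ has no component in $Y_2(\g)$. By \eqref{minuscule} with $s=1$ and
Lemma~\ref{test}, $L(\om)$ has type $\b$. Proposition~\ref{key} now gives
$Y_k(\b)$ for $k\le n+1$. Here $(N,u,v)=(2n+3,-2n-4,-n)$, so
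$$y_k(\b)=\frac{(N-2k)(n+1-k)(n+2-k)}{N(N+2)(n+1)(n+2)}
\binom Nk\binom{N+2}{k+1}.$$
This vanishes for $k>N$ and changes sign under $k\mapsto N-k$. We take
$Y_k(\b)=-Y_{N-k}(\b)$ for $N/2<k\le N$.

\medskip\noindent{\bf c.} {\it $Y_k(\b)$ for $\fsl_n$.}
Here $(N,u,v)=(n+1,-n-1,-n/2)$, so
$$y_k(\b)=\frac{N-2k}N\binom Nk^2=\binom nk^2-\binom n{k-1}^2.$$
For $2k\le n$, the upper right $k\times k$ minor of the array of matrix units is
a highest weight vector in $S^k\fg$, of weight $\om_k+\om_{n-k}$. The module it
generates has Casimir eigenvalue $2k(n+1-k)$. By Pieri's rule it equals
$\mathrm{End}(\wedge^k\CC^n)-\mathrm{End}(\wedge^{k-1}\CC^n)$, so we may take it
as $Y_k(\b)$. For $N/2<k\le N$ we take $Y_k(\b)=-Y_{N-k}(\b)$.

\medskip\noindent{\bf d.} {\it $Y_k(\b)$ for $\fso_n$.}
Here $(N,u,v)=(n/2,(1-n)/2,-n/4)$. The first and last factors of \eqref{hyper}
cancel, leaving $y_k(\b)=\binom n{2k}$. We take $Y_k(\b)=\wedge^{2k}\CC^n$. It
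has Casimir eigenvalue $2k(n-2k)$, and the wedge product makes it a quotient,
hence a summand, of $S^k(\wedge^2\CC^n)$.

\medskip\noindent{\bf e.} {\it $Y_k(\g)$ for $\fso_n$ and $\fsp_{2n}$.}
One of $u,v$ equals $-2$ for all $n$, so $y_k(\g)=0$ for $k\ge3$. Moreover
$y_2(\g)$ equals $\binom{n+1}2-1$ for $\fso_n$ and $\binom{2n}2-1$ for
$\fsp_{2n}$. This is the dimension of the summand $Y_2(\g)$ of \eqref{square},
so the modules are $\CC,\fg,Y_2(\g)$.

\medskip\noindent{\bf f.} {\it The remaining cases.}
In the three cases listed below, $N$ is a positive integer and $u,v\notin\ZZ$.
So $y_k(\d)=0$ for $k>N$. For $k\le N$ we have
$$\frac{(u)_k}{(1-N-u)_k}=(-1)^k\,\frac{(u)_k(u)_{N-k}}{(u)_N},$$
and likewise for $v$, whence $y_{N-k}(\d)=(-1)^{N+1}y_k(\d)$. As $y_0(\d)=1$ and
$y_1(\d)=\dim\fg$, we may take the following modules:
$$\begin{array}{lccl}
\fg&\d&N&Y_0(\d),\dots,Y_N(\d)\\ \hline
\fsl_n&\g&3&\CC,\ \fg,\ \fg,\ \CC\\
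\text{exceptional}&\g&4&\CC,\ \fg,\ 0,\ -\fg,\ -\CC\\
\fe_8&\b&6&\CC,\ \fg,\ Y_2(\b),\ 0,\ -Y_2(\b),\ -\fg,\ -\CC
\end{array}$$
In the first row, $Y_3(\g)$ is spanned by the cubic $\tr x^3$, and $Y_2(\g)$ by
its partial derivatives. In the last row, \eqref{square} and
Theorem~\ref{cartan} give $\dim Y_2(\b)=\binom{249}2-1-27000=3875$, which is the
value of $y_2(\b)$. This completes the proof of Theorem~\ref{three}.\qed

\begin{remark}
In case {\bf a} the algebra $B$ is finite dimensional, and its decomposition
into the $Y_k(\b)$ reads
$$\begin{array}{ll}
7^2=1+14+27+7,&26^2=1+52+324+273+26,\\
2\cdot27^2=1+78+650+650+78+1,\quad&56^2=1+133+1539+1463.
\end{array}$$
This accounts for the modules of $\fg_2$, $\ff_4$ and $\fe_6$ which lie outside
the construction by orthogonal long roots in \cite[\S6.2]{LM}.
\end{remark}

\begin{thebibliography}{AIKM}

\bibitem[AB]{AB} A. Astashkevich and R. Brylinski, {\it Non-local equivariant
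star product on the minimal nilpotent orbit}, Adv. Math. {\bf 171} (2002),
86--102; arXiv:math/0010257.

\bibitem[AIKM]{AIKM} M. Avetisyan, A. Isaev, S. Krivonos and R. Mkrtchyan,
{\it The uniform structure of $\fg^{\otimes4}$}, arXiv:2311.05358.

\bibitem[AM]{AM} M.Y. Avetisyan and R.L. Mkrtchyan, {\it $X_2$ series of
universal quantum dimensions}, arXiv:1812.07914.

\bibitem[Ga]{Ga} D. Garfinkle, {\it A new construction of the Joseph ideal},
Ph.D. thesis, MIT, 1982.

\bibitem[HS]{HS} E.M. Harrell II and J. Stubbe, {\it Trace identities for
commutators, with applications to the distribution of eigenvalues},
arXiv:0903.0563.

\bibitem[IK]{IK} A.P. Isaev and S.O. Krivonos, {\it Split Casimir operator for
simple Lie algebras, solutions of Yang--Baxter equations and Vogel parameters},
J. Math. Phys. {\bf 62} (2021), 083503; arXiv:2102.08258.

\bibitem[Jo]{Jo} A. Joseph, {\it The minimal orbit in a simple Lie algebra and
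its associated maximal ideal}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 9} (1976),
1--29.

\bibitem[LM]{LM} J.M. Landsberg and L. Manivel, {\it A universal dimension
formula for complex simple Lie algebras}, Adv. Math. {\bf 201} (2006),
379--407; arXiv:math/0401296.

\bibitem[MV]{MV} A. Matsuo and A.P. Veselov, {\it Universal formula for the
Hilbert series of minimal nilpotent orbits}, Proc. Amer. Math. Soc. {\bf 145}
(2017), 5123--5130.

\bibitem[Mk]{Mk} R.L. Mkrtchyan, {\it On universal quantum dimensions},
arXiv:1610.09910.

\bibitem[Vo]{Vo} P. Vogel, {\it The universal Lie algebra}, preprint, 1999.

\end{thebibliography}

\end{document}
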